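\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\title{Exponentially Many Fluctuations of Diagonal Ergodic Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Tao \cite{Tao} showed that for commuting, invertible, measure-preserving transformations $T_1,\ldots,T_l$ of a probability space and bounded functions $f_1,\ldots,f_l$, the averages
\[A_N(x):=\frac{1}{N}\sum_{n=1}^Nf_1(T_1^nx)\cdots f_l(T^n_lx)\]
converge in $L^2$. We show that before converging they can follow an arbitrary itinerary on the unit circle whose length is exponential in $l$.

\begin{theorem}[Main Theorem]\label{main}
Let $T_1,\ldots,T_l$ generate a free measure-preserving action of $\mathbb{Z}^l$ on a standard probability space, and let $z_1,\ldots,z_J$ be complex numbers of modulus $1$. There are measurable functions $f_0,f_1,\ldots,f_l$ of modulus $1$ and integers $N_1<\cdots<N_J$ such that
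\[\|f_0A_{N_j}-z_j\|_{L^1}\leq 13Je^{-l/108}\qquad(1\leq j\leq J).\]
\end{theorem}

Other proofs of Tao's theorem were given by Towsner \cite{Towsner}, Austin \cite{Austin} and Host \cite{Host}, and Walsh \cite{Walsh} extended it to nilpotent groups. There is no rate of convergence, so the natural quantitative problem, raised by Avigad and Rute \cite{AR}, is to bound the number of fluctuations. Norm-variation estimates, which give such bounds, were proved for $l=2$ by Durcik, Kova\v{c}, \v{S}kreb and Thiele \cite{DKST} and for every $l$ by van Doorn, Durcik, Roos, Slav\'ikov\'a and Thiele \cite{DDRST}. The Main Theorem gives a lower bound for all estimates of this kind.

\begin{corollary}\label{fluct}
Let $0<r<\infty$, and suppose that
\[\sum_j\|A_{N_{j+1}}-A_{N_j}\|_{L^2}^r\leq C\]
for all systems of $l$ commuting transformations, all functions bounded by $1$, and all increasing sequences $(N_j)$. Then $C\geq \frac{1}{26}e^{l/108}-2$.
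\end{corollary}

The corresponding object in harmonic analysis is the simplex Hilbert transform. Its boundedness was recently proved for $l=2$, at the symmetric exponents, in \cite{OpenAI}; for general $l$ the truncations are known to exhibit cancellation \cite{ZK,DKT}. The standard test functions for this form are polynomial phases of degree at most $l$. By a sharp estimate of Parissis \cite{Parissis}, the Stein--Wainger integrals that they produce have size $\log l$ at most. We show in Theorem \ref{hilbert} that the norm is at least exponential in $l$, for every choice of H\"older exponents.

The exponential accuracy in the Main Theorem has the right form. We show in Theorem \ref{rigid} that no system can visit both $1$ and $-1$ with error less than $1/(32(l+1)4^l)$. The best possible error for this itinerary therefore lies between two exponentials in $l$.

The construction takes place on a product space in which each $T_i$ moves only its own coordinate, the setting of \cite{Tao,Towsner}. There the summand of $f_0A_N$ becomes a product of $l+1$ functions of $l+1$ variables, each function omitting one variable, and the time $n$ is encoded in the sum of the variables. Every polynomial of degree at most $l$ in this sum can be the phase of such a product. The sum is concentrated on an interval short enough that a polynomial of degree $l$ approximates a cosine there with exponentially small error. Outside that interval the polynomial is very large, but this does no harm, because it appears only as a phase. We can therefore use exponentially many cosines at once, and their frequencies may be chosen freely.

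Two of the ingredients are borrowed. Splitting a polynomial of low degree into terms that each omit a variable is the observation of H\aa stad and Goldmann \cite{HG} in multiparty communication complexity. In that subject, logarithmically many players are known to have unexpected power \cite{Grolmusz}, and our lower bound is in the same spirit. The cube identity of Section 5 is the one underlying box norms \cite{BNS,Host}.

We should say what is not achieved. We do not obtain almost everywhere convergence of the averages, and we do not determine the optimal variation exponent. Our lower bounds are finite for each $l$, so they do not decide whether the simplex Hilbert transform is bounded when $l\geq 3$. We also have no singly exponential upper bound to match Corollary \ref{fluct}. The numerical constants have not been optimized.

\section{Phases on Product Spaces}
Write $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. Throughout the paper $l\geq 1$ is fixed, and
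\[\delta:=e^{-l/54}.\]
We consider functions of $x=(x_0,\ldots,x_l)\in\mathbb{T}^{l+1}$ and their restrictions to the sets on which the sum of the coordinates is constant.

\begin{definition}
For $t\in\mathbb{T}$, let $m_t$ be the probability measure on $\mathbb{T}^{l+1}$ under which $x_1,\ldots,x_l$ are independent and uniform, and $x_0=t-x_1-\cdots-x_l$.

A \emph{face sum} is a function $g_0+\cdots+g_l$, where each $g_j$ is a bounded real Borel function that does not depend on $x_j$. A \emph{face product} is a function $F_0\cdots F_l$, where each $F_j$ is a Borel function of modulus $1$ that does not depend on $x_j$.
\end{definition}

The face sums form a vector space that contains the constants, and $e^{ig}$ is a face product whenever $g$ is a face sum. If $q$ is a nonzero integer and $g$ is a face sum, then so is $x\mapsto g(qx)$. Moreover, the map $x\mapsto qx$ carries $m_t$ to $m_{qt}$.

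The integral of a face sum against $m_t$ does not depend on $t$, since any $l$ of the coordinates are independent and uniform. A face sum therefore cannot approximate $\cos 2\pi t$ well in mean, uniformly in $t$. It can do so in measure.

\begin{lemma}\label{cosine}
For each $\gamma\in\mathbb{R}$ there is a face sum $g$ such that, for every $t\in\mathbb{T}$,
\[m_t\{x:|g(x)-\cos(2\pi t+\gamma)|>\delta\}\leq 3\delta.\]
\end{lemma}
\begin{proof}
If $l\leq 8$ then $3\delta>1$ and there is nothing to prove, so assume $l>8$. Let $\langle u\rangle$ be the representative of $u\in\mathbb{T}$ in $[-\frac12,\frac12)$, and set
\[s(x):=\langle x_0\rangle+\cdots+\langle x_l\rangle.\]
Let $P$ be the Taylor polynomial of degree $l$ at $0$ of the function $s\mapsto\cos(2\pi s+\gamma)$, and let $g(x):=P(s(x))$. Expand $g$ as a polynomial in the $l+1$ quantities $\langle x_j\rangle$. Every monomial has degree at most $l$, so it omits one of them. Hence $g$ is a face sum.

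For $m_t$-almost every $x$ we have $s(x)\equiv t\pmod 1$, and so $\cos(2\pi s(x)+\gamma)=\cos(2\pi t+\gamma)$. If also $|s(x)|\leq (l+1)/18$, then Taylor's theorem and the inequality $k!\geq(k/e)^k$ give
\[|g(x)-\cos(2\pi t+\gamma)|\leq\frac{(2\pi|s(x)|)^{l+1}}{(l+1)!}\leq\left(\frac{2\pi e}{18}\right)^{l+1}\leq\delta,\]
because $2\pi e/18<0.95<e^{-1/54}$.

It remains to bound the measure of the set where $|s|>(l+1)/18$. On that set the sum $S:=\langle x_1\rangle+\cdots+\langle x_l\rangle$ satisfies $|S|>(l-8)/18$. The summands of $S$ are independent and uniform on $[-\frac12,\frac12)$, and
\[\int_{-1/2}^{1/2}e^{\lambda u}\,du=\frac{\sinh(\lambda/2)}{\lambda/2}\leq e^{\lambda^2/24}.\]
Markov's inequality applied to $e^{\pm\lambda S}$, with $\lambda=12v/l$, gives
\[m_t\{|S|>v\}\leq 2e^{-6v^2/l}\qquad(v>0).\]
Take $v=(l-8)/18$. Since $(l-8)^2/l\geq l-16$, the bound is at most $2e^{16/54}\delta\leq 3\delta$.
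\end{proof}

The next lemma is the form in which we use this. Its error term does not involve the sizes of the frequencies.

\begin{lemma}\label{phase}
Let
\[\Phi(t)=a_0+\sum_{k=1}^Ka_k\cos(2\pi q_kt+\gamma_k),\]
where the $a_k$ and $\gamma_k$ are real and the $q_k$ are nonzero integers. There is a face product $F$ such that, for every $t\in\mathbb{T}$,
\[\int|F-e^{i\Phi(t)}|\,dm_t\leq\Big(6K+\sum_{k=1}^K|a_k|\Big)\delta.\]
\end{lemma}
\begin{proof}
Let $g_k$ be the face sum given by Lemma \ref{cosine} for $\gamma_k$, and put
\[g(x):=a_0+\sum_{k=1}^Ka_kg_k(q_kx),\qquad F:=e^{ig}.\]
Fix $t$. Since $x\mapsto q_kx$ carries $m_t$ to $m_{q_kt}$, there is a set $E$ with $m_t(E)\leq 3K\delta$ outside which
\[|g_k(q_kx)-\cos(2\pi q_kt+\gamma_k)|\leq\delta\qquad\text{for all }k.\]
Outside $E$ we have $|F-e^{i\Phi(t)}|\leq|g-\Phi(t)|\leq\delta\sum_{k\geq 1}|a_k|$. On $E$ the integrand is at most $2$.
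\end{proof}

\section{Diagonal Averages}
We first prove the Main Theorem for one family of systems. For $\alpha\in\mathbb{T}$, let $\mathbb{X}_\alpha$ be the torus $\mathbb{T}^l$ with Haar measure and the transformations
\[T_j(y_1,\ldots,y_l):=(y_1,\ldots,y_j+\alpha,\ldots,y_l).\]
The resulting action of $\mathbb{Z}^l$ is ergodic when $\alpha$ is irrational. Write $\sigma(y):=y_1+\cdots+y_l$.

\begin{lemma}\label{orbit}
Let $F=F_0\cdots F_l$ be a face product, and define $f_j(y):=F_j(-\sigma(y),y)$ for $0\leq j\leq l$. Then in $\mathbb{X}_\alpha$, for every integer $n$, the function
\[y\mapsto f_0(y)f_1(T_1^ny)\cdots f_l(T_l^ny)\]
has the same distribution as $F$ has under $m_{-n\alpha}$.
\end{lemma}
\begin{proof}
For $j\geq 1$, the function $F_j$ does not depend on the coordinate moved by $T_j$, so
\[f_j(T_j^ny)=F_j(-n\alpha-\sigma(y),T_j^ny)=F_j(-n\alpha-\sigma(y),y).\]
Since $F_0$ does not depend on its first argument, also $f_0(y)=F_0(-n\alpha-\sigma(y),y)$. The product is thus $F(-n\alpha-\sigma(y),y)$, and the point $(-n\alpha-\sigma(y),y)$ has distribution $m_{-n\alpha}$.
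\end{proof}

We now need a trigonometric polynomial $\Phi$ with few terms such that $e^{i\Phi(-n\alpha)}$ is usually close to $z_j$ when $n\leq N_j$. We build it from dilates of the Fej\'er kernel. Each dilate is close to $1$ until $n$ reaches a certain scale, and is usually close to $0$ on all later scales.

\begin{lemma}\label{rotation}
Let $z_1,\ldots,z_J$ have modulus $1$. There are an irrational $\alpha$, functions $f_0,\ldots,f_l$ of modulus $1$ on $\mathbb{X}_\alpha$, and integers $N_1<\cdots<N_J$ such that
\[\|f_0A_{N_j}-z_j\|_{L^1}<13J\sqrt\delta\qquad(1\leq j\leq J).\]
\end{lemma}
\begin{proof}
Let $M:=\lceil\delta^{-1/2}\rceil$ and $L:=7M^2$, and set $N_j:=L^j$. The normalized Fej\'er kernel
\[D(u):=\left(\frac{\sin\pi Mu}{M\sin\pi u}\right)^2=\frac1M+\sum_{m=1}^{M-1}\frac2M\Big(1-\frac mM\Big)\cos 2\pi mu\]
is even and nonnegative. Its coefficients are positive and sum to $D(0)=1$, so
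\[0\leq 1-D(u)\leq 2\pi M|u|.\]
Choose $\beta_1,\ldots,\beta_J\in[-\pi,\pi]$ with $z_j=e^{i(\beta_1+\cdots+\beta_j)}$ for every $j$, and define
\[\Phi(t):=\beta_1+\sum_{k=2}^J\beta_k\big(1-D(L^{J-k}t)\big).\]
This is a constant plus $(J-1)(M-1)$ cosines, whose coefficients have absolute values summing to at most $\pi(J-1)$. Let $F$ be the face product given by Lemma \ref{phase}, and let $f_0,\ldots,f_l$ be as in Lemma \ref{orbit}. These functions do not depend on $\alpha$. The two lemmas and the triangle inequality show that, for every $\alpha$,
\begin{equation}\label{twoerrors}
\|f_0A_{N_j}-z_j\|_{L^1}\leq(J-1)\big(6(M-1)+\pi\big)\delta+\frac1{N_j}\sum_{n=1}^{N_j}\Big|\Phi(-n\alpha)-\sum_{k=1}^j\beta_k\Big|.
\end{equation}

Consider first $\alpha=L^{-J}$. Then
\[\Phi(-n\alpha)-\sum_{k=1}^j\beta_k=-\sum_{k=2}^j\beta_kD(n/L^k)+\sum_{k=j+1}^J\beta_k\big(1-D(n/L^k)\big).\]
If $k\leq j$, the range $1\leq n\leq L^j$ consists of complete periods of $D(n/L^k)$. As $L^k>M-1$, the average of this nonnegative function is exactly $1/M$. If $k>j$, then throughout the range
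\[0\leq 1-D(n/L^k)\leq 2\pi M/L\leq 1/M.\]
The last term of (\ref{twoerrors}) is therefore at most $\pi(J-1)/M$. Since $1/M\leq\sqrt\delta$ and $(M-1)\delta\leq\sqrt\delta$, the right side of (\ref{twoerrors}) is at most
\[(J-1)(6+2\pi)\sqrt\delta<13J\sqrt\delta.\]
The right side of (\ref{twoerrors}) is continuous in $\alpha$, so these $J$ strict inequalities persist for some irrational $\alpha$.
\end{proof}

To move the example into a given action we use the Rokhlin lemma for $\mathbb{Z}^l$ \cite{Conze,KW}. Write $T^v:=T_1^{v_1}\cdots T_l^{v_l}$ and $Q_R:=\{0,\ldots,R-1\}^l$. The lemma says that for a free measure-preserving action on a standard probability space, and any $R\geq1$ and $\eta>0$, there is a measurable set $B$ such that the sets $T^vB$, $v\in Q_R$, are disjoint and have total measure at least $1-\eta$.

\begin{proof}[Proof of Theorem \ref{main}]
Take the system, functions and times of Lemma \ref{rotation}, and let $e_j:=|f_0A_{N_j}-z_j|$. Choose $\eta>0$ with $\int e_j<13J\sqrt\delta-4\eta$ for every $j$. The system is ergodic, so by the mean ergodic theorem there are an integer $R\geq lN_J/\eta$ and a point $y\in\mathbb{T}^l$ such that
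\[\frac1{R^l}\sum_{v\in Q_R}e_j(T^vy)\leq 13J\sqrt\delta-4\eta\qquad(1\leq j\leq J).\]
In the given free action, choose $B$ for these $R$ and $\eta$. For $0\leq k\leq l$, define $f'_k$ to be the constant $f_k(T^vy)$ on $T^vB$ for each $v\in Q_R$, and to be $1$ elsewhere. Let $A_N'$ denote the averages of $f_1',\ldots,f_l'$.

If every coordinate of $v\in Q_R$ is less than $R-N_J$, then $|f_0'A'_{N_j}-z_j|$ equals $e_j(T^vy)$ on $T^vB$. Each such level has measure at most $R^{-l}$. The rest of the space has measure at most $\eta+lN_J/R\leq 2\eta$, and the error there is at most $2$. Hence
\[\|f_0'A'_{N_j}-z_j\|_{L^1}\leq 13J\sqrt\delta=13Je^{-l/108}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{fluct}]
Let $J:=\lfloor e^{l/108}/26\rfloor$; we may assume $J\geq2$. Apply the Main Theorem with $z_j=(-1)^j$. Each error is at most $\frac12$, and $|f_0|=1$, so
\[\|A_{N_{j+1}}-A_{N_j}\|_{L^2}\geq\|f_0A_{N_{j+1}}-f_0A_{N_j}\|_{L^1}\geq 1\]
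for $1\leq j<J$. Thus $C\geq J-1$.
\end{proof}

The fluctuations can also be made to occur simultaneously at most points. Take $J=\lfloor e^{l/324}\rfloor$ and $z_j=(-1)^j$. By Markov's inequality, outside a set of measure at most $26J^2e^{-l/108}\leq 26e^{-l/324}$ we have $|A_{N_{j+1}}(x)-A_{N_j}(x)|\geq 1$ for every $j<J$.

\section{From Averages to Singular Integrals}
For $0\leq j\leq l$, let $G_j$ be a function on $\mathbb{R}^{l+1}$ that does not depend on $x_j$. We regard it as a function of the other $l$ coordinates when taking norms. The truncated simplex Hilbert form is
\[\Lambda_{a,b}(G_0,\ldots,G_l):=\int_{a<|x_0+\cdots+x_l|<b}G_0(x)\cdots G_l(x)\,\frac{dx}{x_0+\cdots+x_l}.\]

\begin{theorem}\label{hilbert}
Let $1\leq p_0,\ldots,p_l\leq\infty$ with $\sum_j 1/p_j=1$. Suppose that
\[|\Lambda_{a,b}(G_0,\ldots,G_l)|\leq S\prod_{j=0}^l\|G_j\|_{L^{p_j}(\mathbb{R}^l)}\]
for all $0<a<b<\infty$ and all bounded, compactly supported $G_0,\ldots,G_l$. Then
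\[S\geq\tfrac1{20}e^{l/432}-C_0,\]
where $C_0$ is an absolute constant.
\end{theorem}

We first cut off a periodic face product, taking care that no constant depending on $l$ is lost.

\begin{lemma}\label{cutoff}
Let $S$ be as in Theorem \ref{hilbert}, let $F$ be a face product, and put $c(t):=\int F\,dm_t$. Then for $0<a<1$,
\[\Big|\int_{a<|t|<1}c(t)\frac{dt}{t}\Big|\leq S.\]
\end{lemma}
\begin{proof}
Regard the factors $F_j$ as periodic functions on $\mathbb{R}^{l+1}$, and write $t=x_0+\cdots+x_l$. Let $\pi_0(x):=(x_1,\ldots,x_l)$, and for $j\geq1$ let $\pi_j(x)$ be obtained from $\pi_0(x)$ by replacing $x_j$ with $x_j-t$. Each $\pi_j$ is independent of $x_j$, and is a linear map of determinant $\pm1$ in the other coordinates. For a positive integer $R$, set
\[G_j(x):=F_j(x)\,1_{[0,R]^l}(\pi_j(x)).\]
Then $\prod_j\|G_j\|_{L^{p_j}}=R^l$.

Use $(t,x_1,\ldots,x_l)$ as coordinates, and fix $t$ with $|t|<1$. The product of the cutoffs is the indicator of a subset of $[0,R]^l$ that omits volume at most $lR^{l-1}$. By periodicity,
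\[\Big|\int G_0\cdots G_l\,dx_1\cdots dx_l-R^lc(t)\Big|\leq lR^{l-1}.\]
Integrate against $dt/t$, divide by $R^l$, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
All implicit constants in this proof are absolute. Let $K:=\lceil\delta^{-1/2}\rceil$ and $\kappa:=K^{-3/4}/30$, and define
\[\Phi(t):=\kappa\sum_{k=1}^K\sin(2\pi 2^kt).\]
Lemma \ref{phase} gives a face product with $|c(t)-e^{i\Phi(t)}|\leq 7K\delta$ for all $t$. Apply Lemma \ref{cutoff} with $a=2^{-K}$. The measure $dt/|t|$ of the range of integration is $2K\log 2$, and $K^2\delta\leq 4$. Since $\Phi$ is odd, we obtain
\begin{equation}\label{sine}
S\geq 2\Big|\int_{2^{-K}}^1\sin\Phi(t)\frac{dt}t\Big|-O(1).
\end{equation}

We compare $\sin\Phi$ with $\Phi$. The Dirichlet integral gives
\[\int_{2^{-K}}^1\sin(2\pi2^kt)\frac{dt}t=\frac\pi2+O(2^{k-K}+2^{-k}),\]
and so
\[\int_{2^{-K}}^1\Phi(t)\frac{dt}t=\frac\pi2\kappa K+O(1).\]

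For the error, give $I_j:=[2^{-j},2^{1-j}]$, $1\leq j\leq K$, normalized Lebesgue measure. On $I_j$, the sines with $k<j$ have absolute values summing to at most $4\pi$. Those with $k\geq j$ run through complete periods. The equation $2^{k_1}+2^{k_2}=2^{k_3}+2^{k_4}$ forces $\{k_1,k_2\}=\{k_3,k_4\}$, so
\[\Big\|\sum_{k=j}^Ke^{2\pi i2^kt}\Big\|_{L^4(I_j)}^4\leq 2K^2.\]
It follows that $\|\Phi\|_{L^3(I_j)}\leq\kappa(4\pi+2\sqrt K)\leq 15\kappa\sqrt K$. On $I_j$ the measure $dt/t$ is dominated by normalized Lebesgue measure. Using $|\sin u-u|\leq|u|^3/6$ and $\kappa^2K^{3/2}=1/900$, we find that
\[\int_{2^{-K}}^1|\sin\Phi-\Phi|\frac{dt}t\leq\frac K6\big(15\kappa\sqrt K\big)^3=\frac58\kappa K.\]
Substituting in (\ref{sine}) gives
\[S\geq\Big(\pi-\frac54\Big)\kappa K-O(1)\geq\frac1{20}K^{1/4}-O(1).\]
Finally, $K^{1/4}\geq\delta^{-1/8}=e^{l/432}$.
\end{proof}

\section{The Limit on Accuracy}
We now show that the error in the Main Theorem cannot decay faster than exponentially in $l$. If an average is sufficiently close to a number of modulus $1$, then so is every shorter average.

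\begin{theorem}\label{rigid}
Let $T_1,\ldots,T_l$ be commuting, invertible, measure-preserving transformations of a probability space $(X,\mu)$. Let $f_0,\ldots,f_l$ be bounded by $1$, and let $|z|=1$. If $\|f_0A_N-z\|_{L^1}\leq\eta$, then for every $M\leq N$,
\[\|f_0A_M-z\|_{L^2}^2\leq 32(l+1)4^l\eta.\]
In particular, if $f_0A_M$ and $f_0A_N$ are within $\eta$ of $-z$ and $z$ respectively in $L^1$, then $\eta\geq 1/(32(l+1)4^l)$.
\end{theorem}
\begin{proof}
Replacing $f_0$ by $\overline zf_0$, we may assume $z=1$. Put
\[U_n(x):=f_0(x)f_1(T_1^nx)\cdots f_l(T_l^nx),\qquad d(n)^2:=2\Big(1-\operatorname{Re}\int U_n\,d\mu\Big),\]
with $d(n)\geq0$. Then $\|1-U_n\|_{L^2}\leq d(n)$, with equality if the $f_j$ have modulus $1$. The hypothesis gives
\begin{equation}\label{mean}
\sum_{n=1}^Nd(n)^2\leq 2N\eta.
\end{equation}
It suffices to show that $d(n)^2\leq32(l+1)4^l\eta$ for every $1\leq n\leq N$.

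For this we may assume that every $f_j$ has modulus $1$. Indeed, write $f_j=\frac12(f_j^++f_j^-)$ with $f_j^{\pm}$ measurable and of modulus $1$. Pass to $X\times\{+,-\}^{l+1}$, with the uniform measure and the trivial action on the second factor, and let the $j$-th sign choose between $f_j^+$ and $f_j^-$. This leaves every $d(n)$ unchanged.

Fix $n$ and integers $h_0,\ldots,h_l$. For $\omega\in\{0,1\}^{l+1}$, let
\[n_\omega:=n+\sum_{j=0}^l\omega_jh_j,\qquad x_\omega:=T_1^{-\omega_1h_1}\cdots T_l^{-\omega_lh_l}x.\]
The point $x_\omega$ does not depend on $\omega_0$, and for $j\geq1$ the point $T_j^{n_\omega}x_\omega$ does not depend on $\omega_j$. The occurrences of each $f_j$ therefore cancel in pairs in the alternating product, and
\[\prod_{\omega}U_{n_\omega}(x_\omega)^{(-1)^{\omega_0+\cdots+\omega_l}}=1.\]
For numbers of modulus $1$ we have $|1-uv|\leq|1-u|+|1-v|$ and $|1-u^{-1}|=|1-u|$. Each map $x\mapsto x_\omega$ preserves $\mu$, so
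\begin{equation}\label{cube}
d(n)\leq\sum_{\omega\neq0}d(n_\omega).
\end{equation}

If $N<2(l+1)$, the required bound is immediate from (\ref{mean}). Otherwise let $H:=\lfloor N/(2(l+1))\rfloor$, so that $N/H\leq 4(l+1)$. Choose the $h_j$ independently and uniformly, from $\{1,\ldots,H\}$ if $n\leq N/2$, and from $\{-H,\ldots,-1\}$ if $n>N/2$. For $\omega\neq0$, the random integer $n_\omega$ lies in $[1,N]$ and takes each value with probability at most $1/H$. By (\ref{mean}), the expectation of $d(n_\omega)^2$ is at most $8(l+1)\eta$. Taking expectations in (\ref{cube}) and applying the Cauchy--Schwarz inequality, we get
\[d(n)\leq 2^{l+1}\sqrt{8(l+1)\eta},\]
as required.

For the last assertion we may assume $\eta\leq1$. Then $\|f_0A_M-z\|_{L^2}\geq 2-\eta\geq1$, and the first assertion applies.
\end{proof}

\end{document}
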